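\documentclass[10pt,a4paper,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{latexsym,amsmath,amssymb}
\usepackage[french,english]{babel}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Mer}{\mathcal{M}}
\newcommand{\stmt}[2]{\par\medskip\noindent\textbf{#1. -} \emph{#2}\par\medskip}
\newcommand{\fin}{\hfill$\Box$\par\medskip}

\title{A linear proof of the density theorem\\
for fuchsian $q$-difference equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\hrule\bigskip

\selectlanguage{french}
\begin{abstract}
\emph{Nous donnons une preuve courte du th\'eor\`eme de densit\'e de Sauloy pour
les syst\`emes aux $q$-diff\'erences fuchsiens. La densit\'e se ram\`ene \`a un
\'enonc\'e lin\'eaire portant sur un seul objet \`a la fois, qui se v\'erifie
directement une fois les exposants plac\'es dans une couronne fondamentale.}
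\end{abstract}
\selectlanguage{english}

\bigskip\hrule\bigskip

\begin{abstract}
We give a short proof of Sauloy's density theorem: the local groupoids at $0$ and
$\infty$ and the values of the connection matrix generate a Zariski-dense subgroupoid
of the Galois groupoid of fuchsian $q$-difference systems. Density is reduced to a
linear statement about one object at a time, which can be checked directly once the
exponents lie in a fundamental annulus. Tannaka duality, Chevalley's theorem, the
proalgebraic hull of $\Z$ and Birkhoff's factorisation are not used. The proof also
shows that it is enough to evaluate the connection matrix on any set that is infinite
modulo $q^{\Z}$.
\end{abstract}

\bigskip\hrule\bigskip

\tableofcontents

\bigskip\hrule\bigskip

\setcounter{section}{-1}

\section{Introduction}

\subsection{Fuchsian systems and their connection data}

Fix $q\in\C$ with $|q|>1$ and write $\sigma f(z)=f(qz)$. A system
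\[
\sigma X=AX,\qquad A\in GL_n(\C(z)),
\]
is \emph{fuchsian} if, at each of the points $0$ and $\infty$, a local meromorphic
gauge transformation makes its matrix holomorphic and invertible. It can then be
brought to a constant matrix $A^{(0)}$ by a transformation $M^{(0)}$ meromorphic on
$\C$, and to a constant matrix $A^{(\infty)}$ by a transformation $M^{(\infty)}$
meromorphic on $\mathbf{P}^1\C-\{0\}$. The quotient $M=(M^{(\infty)})^{-1}M^{(0)}$
is, up to elementary factors, the connection matrix of Birkhoff \cite{Bir}. The triple
$(A^{(0)},M,A^{(\infty)})$ plays the part that monodromy plays for a differential
equation.

\subsection{The density theorem of Sauloy}

Schlesinger's theorem says that the monodromy of a fuchsian differential equation is
Zariski-dense in its Galois group. A $q$-analogue was found by Etingof \cite{Eti} when
$A(0)=A(\infty)=I_n$. Van der Put and Singer \cite[chapter 12]{vdPS} treated fuchsian
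systems with symbolic solutions, and Sauloy \cite{Sau} treated them with meromorphic
functions.

Sauloy considers the category $\mathcal{C}_\Sigma$ of triples whose matrix $M$ is
nonsingular outside $q^{\Z}\Sigma$, for a finite set $\Sigma\subset\C^*$. It carries two
families of fibre functors, $\omega_a^{(0)}$ and $\omega_a^{(\infty)}$, with
$a\in\C^*$. The tensor isomorphisms between them form the Galois groupoid. Some of
these isomorphisms involve only $A^{(0)}$ or only $A^{(\infty)}$; they come from the
two local groupoids. Others are the values $\Gamma_a=M(a)$. The main theorem of
\cite{Sau}, numbered 3.1.2.3 there, is the following.

\stmt{Density theorem (Sauloy)}{The subgroupoid generated by the two local groupoids
and the $\Gamma_a$, $a\notin q^{\Z}\Sigma$, is Zariski-dense in the Galois groupoid of
$\mathcal{C}_\Sigma$.}

This result underlies the computation of the Galois groups of basic hypergeometric
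equations by Roques \cite{Roq}. It has analogues for irregular equations, due to Ramis
and Sauloy \cite{RS}, and for Mahler equations, due to Poulet \cite{Pou}.

The proof in \cite{Sau} has four parts. The local groupoids are computed inside the
proalgebraic hull $\Z^{alg}$ of $\Z$. Chevalley's criterion, extended to groupoids,
reduces density to a question on stable families of lines. Tannaka duality for the local
categories turns such a family into a subobject. Finally, Birkhoff's factorisation
lemma identifies triples with equations.

\subsection{Making the problem linear}

Every polynomial function on the Galois groupoid is a single matrix coefficient of a
single object. So density follows if, for each triple $\X$ and each vector $v$, the
Galois groupoid keeps $v$ inside the \emph{linear span} of its orbit under the proposed
generators.

This condition concerns one object and does not mention tensor products. We may
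therefore normalise $\X$ in a way that tensor products would not respect, and we move
the eigenvalues of $A^{(0)}$ and $A^{(\infty)}$ into the annulus $1\le|c|<|q|$. Then the
three standard local loops generate the algebra $\C[A^{(i)}]$, by Lagrange interpolation,
and the local paths between base points lie in this same algebra. Hence the span of the
orbit does not depend on the base point $a$. It consists of two subspaces, stable under
$A^{(0)}$ and $A^{(\infty)}$ respectively, and $M$ maps the first onto the second. Such
a pair is a subtriple, and every element of the Galois groupoid respects it by naturality.

This argument replaces the first three parts of the original proof. For the fourth, we
only need to factor the connection matrix of a subtriple of a triple that is already
factored, and this is done by extracting a minor. We have not found an earlier proof
that dispenses with these four tools.

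Several ingredients are borrowed. The categories, the local paths and the characters
$\gamma_1,\gamma_2$ are Sauloy's. So are Lemmas 2.1.1 and 2.1.2, whose short proofs we
repeat, and the final appeal to naturality on a subobject. Moving exponents into an
annulus is classical, and is used in \cite[1.2.2, 3.2.1]{Sau}. Lemma 1.2.1 is a standard
remark on matrix coefficients, related to \cite[Proposition 2.21]{DM}, and taking the
span of an orbit is familiar from the density theorem of Jacobson. Our contribution is
to see that these ingredients suffice once they are used in this order.

\subsection{Contents of this paper}

Chapter 1 gives the linear criterion and chapter 2 the local computations. The density
theorem is proved in 3.2, in the following sharper form.

\stmt{3.2.1 Theorem (abridged)}{Three loops at $0$, three loops at $\infty$, one local
path to each base point, and the $\Gamma_a$ for $a$ in any set that is infinite modulo
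$q^{\Z}$, generate a Zariski-dense subgroupoid of the Galois groupoid.}

Section 3.3 carries this over from triples to equations. Chapter 4 is not needed for the
proof. It recovers the two local theorems of \cite{Sau} (2.2.2.1 and 2.2.3.5 there) and
shows that finitely many $\Gamma_a$ do not suffice. We do not revisit the other subjects
of \cite{Sau}: Birkhoff's existence theorem, abelian regular equations and confluence.
No proof below relies on a result of the papers cited.

\subsection*{General facts and conventions}

The letter $i$ stands for $0$ or $\infty$. We put $D_0=\C$ and
$D_\infty=\mathbf{P}^1\C-\{0\}$, and $\Mer(D)$ is the field of meromorphic functions on
$D$. A square matrix of meromorphic functions is \emph{nonsingular} at a point if it is
holomorphic and invertible there. A \emph{character} is a homomorphism of abstract groups
$\C^*\to\C^*$.

For $A\in GL_n(\C)$, let $A=A_sA_u$ be the decomposition into commuting semisimple and
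unipotent factors. A function $f$ on $\C^*$ is applied to $A_s$ through the eigenvalues.
For a character $\gamma$ and $\lambda\in\C$, put
\[
A^{(\gamma,\lambda)}=\gamma(A_s)\exp(\lambda\log A_u).
\]
This invertible matrix is a polynomial in $A$. Given $A$ and $B$, one polynomial serves
for both, namely one that serves for $A\oplus B$. Therefore
\begin{equation}\label{intertwine}
SA=BS\ \Longrightarrow\ SA^{(\gamma,\lambda)}=B^{(\gamma,\lambda)}S .
\end{equation}
As $(A\otimes B)_s=A_s\otimes B_s$ and $(A\otimes B)_u=A_u\otimes B_u$, we also have
\begin{equation}\label{tensor}
(A\otimes B)^{(\gamma,\lambda)}=A^{(\gamma,\lambda)}\otimes B^{(\gamma,\lambda)},
\qquad (cA)^{(\gamma,\lambda)}=\gamma(c)A^{(\gamma,\lambda)}\quad(c\in\C^*).
\end{equation}
Finally, $SA=BS$ forces $S=0$ when $A$ and $B$ have no common eigenvalue.

\section{Preliminary results}

\subsection{Galois groupoids}

The categories we meet have direct sums, a tensor product and a unit object
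$\underline{1}$, and each object $\X$ has a rank $n(\X)\ge1$. They come with functors
$\omega_x$, indexed by \emph{base points} $x$, such that $\omega_x(\X)=\C^{n(\X)}$. These
functors take $\oplus$ and $\otimes$ to the block sum and the Kronecker product.

A \emph{path} from $x$ to $y$ is a tensor isomorphism $g$ from $\omega_x$ to $\omega_y$.
Explicitly, it is a family of matrices $g(\X)\in GL_{n(\X)}(\C)$ such that
$g(\underline{1})=1$, $g(\X\otimes\Y)=g(\X)\otimes g(\Y)$, and
\begin{equation}\label{natural}
g(\X)\,\omega_x(S)=\omega_y(S)\,g(\Y)\qquad\text{for every morphism }S\colon\Y\to\X .
\end{equation}
Applying (\ref{natural}) to the injections into a direct sum gives
$g(\X\oplus\Y)=g(\X)\oplus g(\Y)$. A \emph{loop} is a path from a point to itself. The
sets $G(x,y)$ of paths form the \emph{Galois groupoid} $G$.

The Zariski topology of $G(x,y)$ is induced by that of the proalgebraic group
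$\prod_{\X}GL_{n(\X)}(\C)$. Determinants can be cleared from denominators, so the closed
sets are the common zeros of families of \emph{polynomial functions}, that is, of
polynomials in the entries of finitely many $g(\X)$. A subgroupoid $\Pi$ is
\emph{Zariski-dense} if $\Pi(x,y)$ is dense in $G(x,y)$ for all $x,y$.

\subsection{A linear density criterion}

\stmt{1.2.1 Lemma}{Let $H\subset G(x,y)$. Suppose that each isomorphism class contains an
object $\X$ such that
\[
g(\X)v\in\operatorname{span}\{h(\X)v : h\in H\}
\qquad\text{for all }g\in G(x,y),\ v\in\C^{n(\X)} .
\]
Then $H$ is Zariski-dense in $G(x,y)$.}

Consider the functions $g\mapsto\ell\,g(\X)\,v$, where $\ell$ is a row and $v$ a column.
They include the entries of every $g(\X)$, and the constants (take $\X=\underline{1}$).
The sum of two of them is another one, attached to the direct sum of the two objects.
Their product is another one, attached to the tensor product. So every polynomial
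function has this form. By (\ref{natural}), $\X$ can be replaced by any isomorphic object,
after changing $\ell$ and $v$. The hypothesis now shows that a polynomial function
vanishing on $H$ vanishes on $G(x,y)$.\fin

\section{Local theory}

\subsection{Constant systems and local paths}

Let $A\in GL_n(\C)$ and $B\in GL_m(\C)$. A \emph{morphism} $A\to B$ at $i$ is an
$m\times n$ matrix $S$ over $\Mer(D_i)$ such that $(\sigma S)A=BS$.

\stmt{2.1.1 Lemma}{Such a morphism is a finite sum $\sum S_kz^k$, with $k\in\Z$ and
$S_k(q^kA)=BS_k$.}

Expand $S$ in a Laurent series near $i$ and compare coefficients. This gives the
relation. For all but finitely many $k$, the matrices $q^kA$ and $B$ have no common
eigenvalue, and then $S_k=0$.\fin

So $0$ and $\infty$ give the same category $\mathcal{P}$ of constant systems. Each
$a\in\C^*$ is a base point for it, with $\omega_a(S)=S(a)$. The Galois groupoid of
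$\mathcal{P}$ is the \emph{local groupoid}.

\stmt{2.1.2 Lemma}{If $\gamma(q)a=b$, then $A\mapsto A^{(\gamma,\lambda)}$ is a path from
$a$ to $b$.}

Compatibility with tensor products is (\ref{tensor}). For a morphism $S\colon A\to B$,
Lemma 2.1.1, (\ref{intertwine}) and (\ref{tensor}) give
$\gamma(q)^kS_kA^{(\gamma,\lambda)}=B^{(\gamma,\lambda)}S_k$. Multiplying by $a^k$ and
summing, we get $S(b)A^{(\gamma,\lambda)}=B^{(\gamma,\lambda)}S(a)$.\fin

We call these the \emph{local paths}. To have examples, fix a logarithm of $q$. Each
$c\in\C^*$ is uniquely $uq^y$ with $|u|=1$ and $y$ real. For any logarithm of $a$, the
character $uq^y\mapsto e^{y\log a}$ sends $q$ to $a$, so there is a local path from $1$
to $a$. The characters
\[
\gamma_1(uq^y)=u,\qquad\gamma_2(uq^y)=e^{2\imath\pi y}
\]
send $q$ to $1$. At every base point we thus have the \emph{three loops}
\[
A\mapsto\gamma_1(A_s),\qquad A\mapsto\gamma_2(A_s),\qquad A\mapsto A_u .
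\]

\subsection{Reduced matrices}

Call $A$ \emph{reduced} if its eigenvalues lie in the annulus $1\le|c|<|q|$, that is, if
they have $0\le y<1$.

\stmt{2.2.1 Lemma}{(i) Every object of $\mathcal{P}$ is isomorphic to a reduced one.\\
(ii) If $A$ is reduced, then $A$ is a polynomial in $\gamma_1(A_s)$, $\gamma_2(A_s)$ and
$A_u$.}

(i) Put $\epsilon(uq^y)=\lfloor y\rfloor$. The matrix $q^{-\epsilon(A_s)}A$ is reduced,
and $z^{\epsilon(A_s)}$ is an isomorphism from it to $A$.

(ii) The map $(\gamma_1,\gamma_2)$ is injective on the annulus. By interpolation, there
is a polynomial $Q$ in two variables with $Q(\gamma_1(c),\gamma_2(c))=c$ for every
eigenvalue $c$ of $A$. Then $A=Q(\gamma_1(A_s),\gamma_2(A_s))\,A_u$.\fin

\section{Global theory}

\subsection{Triples and subtriples}

Fix a finite set $\Sigma\subset\C^*$ and put $U=\C^*-q^{\Z}\Sigma$. An object of
$\mathcal{C}_\Sigma$ is a triple $\X=(A^{(0)},M,A^{(\infty)})$, where
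$A^{(i)}\in GL_n(\C)$, the matrix $M\in GL_n(\Mer(\C^*))$ is nonsingular on $U$, and
\begin{equation}\label{triple}
(\sigma M)A^{(0)}=A^{(\infty)}M .
\end{equation}
A morphism from $\Y=(B^{(0)},N,B^{(\infty)})$ to $\X$ is a pair of morphisms
$S^{(i)}\colon B^{(i)}\to A^{(i)}$ in $\mathcal{P}$ such that $MS^{(0)}=S^{(\infty)}N$.
Direct sums and tensor products are taken componentwise, and $\underline{1}=(1,1,1)$.

There are two base points $a^{(0)}$ and $a^{(\infty)}$ for each $a\in\C^*$. The functor
$\omega_a^{(i)}$ attached to $a^{(i)}$ sends a morphism to $S^{(i)}(a)$. A path $g$ of
$\mathcal{P}$ from $a$ to $b$ gives a path $\X\mapsto g(A^{(i)})$ from $a^{(i)}$ to
$b^{(i)}$, which we call by the same name. For $a\in U$, the definition of morphisms shows
that
\[
\Gamma_a\colon\X\mapsto M(a)
\]
is a path from $a^{(0)}$ to $a^{(\infty)}$.

A triple is \emph{reduced} if $A^{(0)}$ and $A^{(\infty)}$ are. Every triple is isomorphic
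to a reduced one: choose isomorphisms $S^{(i)}\colon B^{(i)}\to A^{(i)}$ with $B^{(i)}$
reduced, and put $N=(S^{(\infty)})^{-1}MS^{(0)}$. This $N$ is nonsingular on $U$ because
the $S^{(i)}$ and their inverses are Laurent polynomials.

We call $\Y$ a \emph{subtriple} of $\X$ if there is a morphism $\Y\to\X$ whose two
components are constant injective matrices. From now on, $T$ denotes a subset of $U$ that
is infinite modulo $q^{\Z}$; for instance, $T=U$.

\stmt{3.1.1 Lemma}{Let $W^{(0)},W^{(\infty)}$ be nonzero subspaces of $\C^n$. Suppose
that $W^{(i)}$ is stable under $A^{(i)}$, and that $M(a)W^{(0)}=W^{(\infty)}$ for all
$a\in T$. Then there are a subtriple $\Y$ of $\X$ and a morphism $J\colon\Y\to\X$ whose
components $J^{(i)}$ are constant and have image $W^{(i)}$.}

By (\ref{triple}), the equality $M(a)W^{(0)}=W^{(\infty)}$ holds on $q^{\Z}T$. This set
has an accumulation point in the compact annulus $1\le|z|\le|q|$. If $w\in W^{(0)}$ and
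the row $\ell$ vanishes on $W^{(\infty)}$, the meromorphic function $\ell Mw$ is zero on
$q^{\Z}T$, hence identically. So the equality holds on $U$.

Now restrict everything to the $W^{(i)}$. Let the columns of $J^{(i)}$ be a basis of
$W^{(i)}$, and define $B^{(i)}$ and $N$ by
\[
A^{(i)}J^{(i)}=J^{(i)}B^{(i)},\qquad MJ^{(0)}=J^{(\infty)}N .
\]
Since $J^{(\infty)}$ has a constant left inverse, $N$ is meromorphic on $\C^*$ and
holomorphic on $U$. It is square and injective at each point of $U$, hence nonsingular
there. Multiplying (\ref{triple}) on the right by $J^{(0)}$ gives
$(\sigma N)B^{(0)}=B^{(\infty)}N$. Take $\Y=(B^{(0)},N,B^{(\infty)})$.\fin

\subsection{The density theorem}

Call a full subcategory of $\mathcal{C}_\Sigma$ \emph{admissible} if it contains
$\underline{1}$ and is closed under direct sums, tensor products, isomorphisms and
subtriples. The main example is $\mathcal{C}_\Sigma$ itself. Another is the tannakian
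subcategory generated by one object.

For each $i$ and each $a\in\C^*$, choose any local path $p_a^{(i)}$ from $1^{(i)}$ to
$a^{(i)}$, with $p_1^{(i)}$ the identity.

\stmt{3.2.1 Theorem: density}{Let $G$ be the Galois groupoid of an admissible subcategory
of $\mathcal{C}_\Sigma$. Let $\Pi$ be the subgroupoid generated by the three loops at
$1^{(0)}$, the three loops at $1^{(\infty)}$, the paths $p_a^{(i)}$, and the $\Gamma_a$
for $a\in T$. Then $\Pi$ is Zariski-dense in $G$.}

Fix a base point $x$, a reduced triple $\X$ in the subcategory and a vector $v\neq0$.
For each base point $y$, put
\[
W_y=\operatorname{span}\{h(\X)v : h\in\Pi(x,y)\}.
\]
By Lemma 1.2.1, it is enough to show that $g(\X)v\in W_y$ for all $g\in G(x,y)$.

The groupoid $\Pi$ is connected, so no $W_y$ is zero, and $k(\X)W_y=W_{y'}$ for every
$k\in\Pi(y,y')$. We apply this to the three kinds of generators, writing $W^{(i)}$ for
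$W_{1^{(i)}}$.
\begin{enumerate}
\item The three loops preserve $W^{(i)}$. By Lemma 2.2.1 (ii), so does $A^{(i)}$.
\item The matrix $p_a^{(i)}(\X)$ is an invertible polynomial in $A^{(i)}$, so it maps
$W^{(i)}$ onto itself. Hence $W_{a^{(i)}}=W^{(i)}$ for all $a$.
\item The paths $\Gamma_a$ then give $M(a)W^{(0)}=W^{(\infty)}$ for all $a\in T$.
\end{enumerate}
Lemma 3.1.1 provides a subtriple $J\colon\Y\to\X$ such that $\omega_y(J)$ has image $W_y$
for every base point $y$. Since $v\in W_x$, we can write $v=\omega_x(J)w$. By
(\ref{natural}),
\[
g(\X)v=\omega_y(J)\,g(\Y)\,w\in W_y .
\]
\fin

Take the whole of $\mathcal{C}_\Sigma$ and $T=U$. Each generator of $\Pi$ is a $\Gamma_a$
or comes from a local groupoid, so \emph{Sauloy's theorem, as stated in 0.2, follows}.
It also follows if one keeps only the base points over $U$: after merging consecutive
local paths, a word in the generators that joins two such points passes through no
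others.

The \emph{Galois group} of a triple $\X$ is the image of $G(1^{(0)},1^{(0)})$ in
$GL_n(\C)$ under $g\mapsto g(\X)$. Put
\[
\breve\Gamma_a=(p_a^{(\infty)})^{-1}\,\Gamma_a\,p_a^{(0)},\qquad
\breve M(a)=\breve\Gamma_a(\X).
\]
For suitable choices of the $p_a^{(i)}$, this is the twisted connection matrix of
\cite[3.2]{Sau} and \cite{Roq}.

\stmt{3.2.2 Corollary: generators of the Galois group}{Fix $b\in T$. The following
matrices generate a Zariski-dense subgroup of the Galois group of $\X$:
\begin{itemize}
\item $\gamma_1(A_s^{(0)})$, $\gamma_2(A_s^{(0)})$ and $A_u^{(0)}$;
\item $\breve M(b)^{-1}C\,\breve M(b)$, where $C$ is $\gamma_1(A_s^{(\infty)})$,
$\gamma_2(A_s^{(\infty)})$ or $A_u^{(\infty)}$;
\item $\breve M(b)^{-1}\breve M(a)$, for $a\in T$.
\end{itemize}}

Join $1^{(0)}$ to each base point $y$ by a path $t_y$ of $\Pi$: take $p_a^{(0)}$ for
$y=a^{(0)}$ and $p_a^{(\infty)}\breve\Gamma_b$ for $y=a^{(\infty)}$. The group
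$\Pi(1^{(0)},1^{(0)})$ is generated by the $t_{y'}^{-1}k\,t_y$, where $k\colon y\to y'$
runs over the generators of $\Pi$. Their values on $\X$ are the identity and the matrices
listed. It remains to note that $g\mapsto g(\X)$ is continuous.\fin

When $A^{(0)}=A^{(\infty)}=I_n$, only the matrices $M(b)^{-1}M(a)$ remain. These are
Etingof's generators.

\subsection{From triples to equations}

The next lemma is classical (\emph{see} \cite{SauAIF}). It serves only to attach a triple
to an equation, and we include its proof for completeness.

\stmt{3.3.1 Lemma: frames}{If $A\in GL_n(\C(z))$ is fuchsian, there are
$A^{(i)}\in GL_n(\C)$ and $M^{(i)}\in GL_n(\Mer(D_i))$ such that
$(\sigma M^{(i)})A^{(i)}=AM^{(i)}$ for $i=0,\infty$.}

The substitution of $A(1/(qz))^{-1}$ for $A(z)$, and of $F(1/z)$ for each gauge
transformation $F(z)$, exchanges $0$ and $\infty$. So take $i=0$. It suffices to find
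$M^{(0)}$ as a germ, since the equation then continues it meromorphically to $\C$. We may
thus assume that $A=\sum_{j\ge0}A_jz^j$ is a convergent series with $A_0$ invertible.

Suppose that $c$ and $q^{-k}c$ are eigenvalues of $A_0$ for some $k\ge1$. After a
constant conjugation, $A_0$ is block diagonal and its first block is the generalised
eigenspace of $c$. The gauge transformation $\operatorname{diag}(zI,I)$ keeps $A$
nonsingular at $0$, replaces the eigenvalue $c$ by $c/q$, and leaves the others
unchanged. After finitely many such steps, no such pair is left.

For $k\ge1$, the operators $L_k\colon Y\mapsto q^kYA_0-A_0Y$ are now invertible. Their
inverses have norm at most some $\kappa$, because $q^{-k}L_k$ tends to an invertible
operator. The equation $(\sigma F)A_0=AF$, for $F=\sum F_kz^k$ with $F_0=I_n$, reads
$L_kF_k=\sum_{j=1}^kA_jF_{k-j}$ and determines the $F_k$. Choose $\rho>0$ with
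$\kappa\sum_{j\ge1}\|A_j\|\rho^j\le1$. Induction gives $\|F_k\|\le\rho^{-k}$, so $F$
converges.\fin

We call these data a \emph{frame} of $A$. The matrix $M=(M^{(\infty)})^{-1}M^{(0)}$
satisfies (\ref{triple}). As in \cite[1.2.5.1]{Sau}, the category $\mathcal{E}_{f,\Sigma}$
consists of the fuchsian systems that have a frame with $M$ nonsingular on $U$. Its
morphisms $B\to A$ are the rational matrices $F$ with $(\sigma F)B=AF$.

Every fuchsian $A$ that is nonsingular on $U$ lies in $\mathcal{E}_{f,\Sigma}$. Indeed,
$M^{(i)}$ is nonsingular in a punctured neighbourhood of $i$, and its equation spreads
this along each $q^{\Z}$-orbit in $U$.

Call a triple \emph{factorable} if $M=(M^{(\infty)})^{-1}M^{(0)}$ for some
$M^{(i)}\in GL_n(\Mer(D_i))$. By Birkhoff's lemma all triples are factorable, but we can
do without this fact.

\stmt{3.3.2 Proposition}{The factorable triples form an admissible subcategory of
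$\mathcal{C}_\Sigma$, which is tensor equivalent to $\mathcal{E}_{f,\Sigma}$. So Theorem
3.2.1 and Corollary 3.2.2 hold for $\mathcal{E}_{f,\Sigma}$.}

The unit is factorable, and closure under direct sums, tensor products and isomorphisms
is clear. Let $J\colon(B^{(0)},N,B^{(\infty)})\to\X$ be a subtriple of rank $r$ of a
factorable triple. Then
\[
M^{(0)}J^{(0)}=M^{(\infty)}J^{(\infty)}N .
\]
The left side has rank $r$ over $\Mer(\C)$, so some $r$ of its rows form an invertible
matrix $N^{(0)}$. The same rows of $M^{(\infty)}J^{(\infty)}$ form a matrix
$N^{(\infty)}$ over $\Mer(D_\infty)$, and $N^{(0)}=N^{(\infty)}N$. Thus $N^{(\infty)}$ is
invertible and the subtriple is factorable.

The equivalence is obtained as in \cite[3.1.1]{Sau}. Consider systems equipped with a
frame whose $M$ is nonsingular on $U$, with the morphisms of the underlying systems and
the componentwise tensor product. Forgetting the frame is a tensor equivalence with
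$\mathcal{E}_{f,\Sigma}$. Taking the triple is a tensor functor: if $A$ and $B$ are framed
by $M^{(i)}$ and $N^{(i)}$, it sends $F\colon B\to A$ to the pair
$S^{(i)}=(M^{(i)})^{-1}FN^{(i)}$.

This functor is fully faithful. Given a morphism of triples, the two matrices
$M^{(i)}S^{(i)}(N^{(i)})^{-1}$ agree on $\C^*$. They define a matrix $F$ meromorphic on
$\mathbf{P}^1\C$, hence rational, and $F$ is the unique antecedent. Likewise, for a
factorable triple, the two matrices $(\sigma M^{(i)})A^{(i)}(M^{(i)})^{-1}$ agree by
(\ref{triple}). They define a rational fuchsian system, framed by the $M^{(i)}$, which
has the given triple.\fin

\section{Additional results}

\subsection{The local Galois groupoid}

The proof of density did not require knowing the local groupoid. We now determine it.

\stmt{4.1.1 Theorem (Sauloy)}{Every path of $\mathcal{P}$ from $a$ to $b$ is
$A\mapsto A^{(\gamma,\lambda)}$ for a unique pair $(\gamma,\lambda)$, and $\gamma(q)a=b$.
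The three loops generate a Zariski-dense subgroup of the group of loops at $a$.}

Let $g$ be a path from $a$ to $b$. Its values on the objects $c\in\C^*$ of rank one
define a character $\gamma$. The morphism $z\colon1\to q$ gives $\gamma(q)a=b$. Let
$E=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. The morphisms
$\binom10\colon1\to E$ and $(0\ 1)\colon E\to1$ show that
$g(E)=\left(\begin{smallmatrix}1&\lambda\\0&1\end{smallmatrix}\right)$ for some $\lambda$.
This determines $(\gamma,\lambda)$, and $g(B)=B^{(\gamma,\lambda)}$ whenever $B$ is a
direct sum of matrices $cE^{\otimes m}$.

The matrix $\log(E^{\otimes m})$ is a sum of $m$ commuting matrices of square zero whose
product is not zero. So $E^{\otimes m}$ has a Jordan block of size $m+1$. Consequently,
each $A$ admits a constant injective morphism $J$ to such a $B$. Then
$Jg(A)=B^{(\gamma,\lambda)}J=JA^{(\gamma,\lambda)}$, whence $g(A)=A^{(\gamma,\lambda)}$.

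Let $H$ be the group generated by the three loops, and let $A$ be reduced. The span of
the $h(A)$, $h\in H$, is an algebra. It contains $A$ by Lemma 2.2.1 (ii), so it contains
every $A^{(\gamma,\lambda)}$. Lemma 1.2.1 shows that $H$ is dense.\fin

\subsection{How many values of the connection matrix are needed}

By Theorem 3.2.1, countably many $\Gamma_a$ suffice for all objects at once. The
condition imposed on $T$ cannot be weakened.

\stmt{4.2.1 Proposition}{Suppose $\Sigma\neq\emptyset$, and let $T'\subset U$ be finite
modulo $q^{\Z}$. The local groupoids and the $\Gamma_a$, $a\in T'$, do not generate a
Zariski-dense subgroupoid of the Galois groupoid of $\mathcal{C}_\Sigma$.}

Let $\wp$ be the Weierstrass function of $\C^*/q^{\Z}$, translated so that its pole is at
a point of $\Sigma$. Let $f$ be the product of the $\wp-\wp(t)$, where $t$ runs over $T'$
modulo $q^{\Z}$, and consider
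\[
\X=\left(I_2,\begin{pmatrix}1&f\\0&1\end{pmatrix},I_2\right).
\]
All the proposed generators take the value $I_2$ on $\X$, hence so does every path in the
closure of the subgroupoid they generate. But $\Gamma_a(\X)\neq I_2$ for any $a\in U$
with $f(a)\neq0$.\fin

\end{document}
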